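\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\title{On the Erd\H os--Purdy problem for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance pattern is a graph on $k$ vertices with prescribed edge lengths. If the vertices can be represented by planes in $\R^d$, with adjacent vertices receiving orthogonal planes, then the Lenz construction gives $n$ points with $\Omega(n^k)$ unit distance copies of the graph. We show for all $d\ge4$ that if $\tau$ vertices must be deleted before such a representation exists, then every pattern with this graph has $O(n^{k-2\tau/3+\eps})$ copies. The bound is attained, up to the $\eps$, for every $d\ge5$ and every $\tau$. The previous saving in the exponent, due to Frankl and Kupavskii, was of order $1/d$ and did not grow with $\tau$. We also prove that $k$ and $k-2/3$ are the only possible exponents above $k-1$, and we characterise the graphs that have them.

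In addition, we show that for large $d$ a $K_{u,u}$-free unit distance graph in $\R^d$ has $O(n^{2-3.14/d})$ edges and $O(n^{0.242d})$ cliques. The previous exponents were about $2-2/d$ and $d/3$.
\end{abstract}

\section{Introduction}

Erd\H os \cite{E} asked how often one distance can occur among $n$ points. In the plane the answer is now known to exceed $n^{1+\delta}$ infinitely often \cite{O1,Sa} and to be $O(n^{4/3-\delta})$ \cite{O2,So}, for some $\delta>0$. In $\R^3$ the exponent lies between $4/3$ and $295/197$ \cite{Za}.

From dimension $4$ on, the answer is quadratic because of the \emph{Lenz construction}. Take circles of radius $1/\sqrt2$ about the origin in orthogonal planes: any two points on different circles are then at distance $1$. In high dimensions one therefore counts larger configurations. Let $\mathrm C(d,k,n)$ be the largest number of mutually congruent $k$-vertex simplices among $n$ points of $\R^d$.

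\begin{conjecture}[Erd\H os and Purdy \cite{EP}, Agarwal and Sharir \cite{AS}]\label{conj}
Let $d\ge4$ and $k\le d$. Then $\mathrm C(d,k,n)$ is $O_d(n^{d/2})$ for even $d$ and $O_d(n^{d/2-1/6})$ for odd $d$.
\end{conjecture}

Frankl and Kupavskii \cite{FK} proved that $\mathrm C(d,k,n)=O(n^{5d/8+k/8+\eps})$. For $k\le d/2$, where the order is $n^k$, precise counts of regular simplices are given in \cite{CDL,CL}.

Frankl and Kupavskii also considered the problem in which only some distances are prescribed. It is motivated by pattern matching, and includes the counting of chains \cite{PSS,FK2}. This general problem is our subject.

A \emph{pattern} $\Delta$ is a graph $G=([k],E)$ with a length $\ell_{ij}>0$ for each edge $ij$. A \emph{copy} of $\Delta$ is a tuple $(p_1,\dots,p_k)$ of distinct points with $\|p_i-p_j\|=\ell_{ij}$ for all $ij\in E$. Let $\mathrm C_G(d,n)$ be the largest number of copies among $n$ points of $\R^d$, over all choices of the lengths.

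Call $G$ a \emph{Lenz graph} in $\R^d$ if there are $2$-dimensional linear subspaces $U_1,\dots,U_k\subseteq\R^d$ with $U_i\perp U_j$ for all $ij\in E$. Such representations go back to Erd\H os and Simonovits \cite{ES}. Points on circles in the planes $U_i$ show that a Lenz graph has $\mathrm C_G(d,n)=\Theta(n^k)$. For all other graphs, \cite[Theorem 3]{FK} gives a saving of order $1/d$ in the exponent.\footnote{The saving stated there is $\min\{1,4/d\}$, which for $d=5$ is more than equilateral triangles allow. The proof bounds the sum of the dimensions of two spheres as if they were orthogonal. Without that step it gives $2/(d+1)-\eps$.}

We show that the true saving does not decay with the dimension. It grows linearly with the distance from $G$ to a Lenz graph. Let $\tau_d(G)$ be the least number of vertices whose deletion leaves a Lenz graph in $\R^d$.

\begin{theorem}\label{main}
Let $d\ge4$, let $G$ be a graph on $k$ vertices, and let $\tau=\tau_d(G)$. Then for every $\eps>0$,
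\[\mathrm C_G(d,n)=O_{d,k,\eps}\bigl(n^{k-\frac23\tau+\eps}\bigr).\]
For every $d\ge5$ and every $\tau$ there is a graph $G$ with $\tau_d(G)=\tau$ and $\mathrm C_G(d,n)=\Omega(n^{k-2\tau/3})$, where $k$ is its number of vertices.
\end{theorem}

No relation between $k$ and $d$ is assumed. For $d=3$ and a single edge, the same statement would be the conjectured bound $n^{4/3+\eps}$ for unit distances in space. For complete graphs with $k>d/2$ the theorem gives
\[\mathrm C(d,k,n)=O_{d,\eps}\bigl(n^{(k+2\lfloor d/2\rfloor)/3+\eps}\bigr).\]
This improves the main bound of \cite{FK} throughout that range, for instance from exponent $3d/4$ to at most $2d/3$ when $k=d$.

At the top of the range we determine the exponents exactly. Call $G$ \emph{almost Lenz} in $\R^d$ if it has an edge $ij$ and subspaces $U_1,\dots,U_k\subseteq\R^d$ with the following properties: $U_i$ and $U_j$ have dimension $3$, the others have dimension $2$, and the ends of every edge other than $ij$ have orthogonal subspaces.

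\begin{theorem}\label{tri}
Let $d\ge4$, let $G$ be a graph on $k$ vertices, and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $G$ is a Lenz graph in $\R^d$, then $\mathrm C_G(d,n)=\Theta(n^k)$.
\item[(ii)] If $G$ is almost Lenz but not Lenz, then $\mathrm C_G(d,n)$ is $\Omega(n^{k-2/3})$ and $O(n^{k-2/3+\eps})$.
\item[(iii)] Otherwise $\mathrm C_G(d,n)=O(n^{k-1+\eps})$.
\end{enumerate}
The lower bounds hold with all lengths equal to $1$.
\end{theorem}

If $\tau_d(G)=1$, then putting one vertex at the origin and the others on Lenz circles gives $\Omega(n^{k-1})$ copies. So Theorem~\ref{tri} gives the exponent of every graph with $\tau_d(G)\le1$, in particular of every minimal non-Lenz graph. We do not determine the exponent of each individual graph with larger $\tau$, and we do not prove Conjecture~\ref{conj}.

\bigskip
\noindent\textbf{Zarankiewicz's problem for unit distance graphs}\smallskip

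The Lenz construction can also be excluded by a condition on the point set, namely that its unit distance graph contains no $K_{u,u}$. Such a graph has $O(n^{2-2/(d+1)+\eps})$ edges \cite{FPSSZ,FK} and $O(n^{(d+2)/3+\eps})$ cliques on $d+1$ vertices \cite{FK}. We improve the leading coefficient in both exponents. Let $c_0=3.146\ldots$ be the larger root of $c-\ln c=2$.

\begin{theorem}\label{zar}
For every $2<c<c_0$ there are $d_0$ and $C$ such that the following holds for $d\ge d_0$. If the unit distance graph on $n$ points of $\R^d$ is $K_{u,u}$-free, then it has $O_{c,d,u}(n^{2-c/d})$ edges and $O_{c,d,u}(n^{d/(c+1)+C})$ cliques of all sizes together.
\end{theorem}

The proof of the edge bound also applies to $K_{u,u}$-free incidences between points and hyperplanes. There the classical exponent is $2-2/(d+1)$ \cite{BK,ApS}, and known constructions reach $2-(4+o(1))/d$ \cite{BK,ST}.

\bigskip
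\noindent\textbf{Structure}
\begin{itemize}
\item Section~\ref{s:cut} states the partition results we need and outlines the proofs.
\item Section~\ref{s:zar} proves Theorem~\ref{zar}.
\item Section~\ref{s:rec} reduces the counting of patterns to linear inequalities.
\item Section~\ref{s:main} proves the upper bound in Theorem~\ref{main}, and Theorem~\ref{further} below.
\item Section~\ref{s:tri} proves the upper bounds in Theorem~\ref{tri}.
\item Section~\ref{s:con} gives the constructions.
\end{itemize}

\subsection{Further results}

When $\tau$ is close to $k$, it is more informative to compare the exponent with $\lambda=k-\tau$, the order of a largest induced Lenz subgraph.

\begin{theorem}\label{further}
Let $d\ge4$, $\eps>0$ and $\lambda=k-\tau_d(G)$. Then $\mathrm C_G(d,n)=O(n^{\alpha\lambda+\eps})$, where $\alpha=d/\lfloor d/2\rfloor$. If $d$ is even, then the diameter graph of any $n$ points in $\R^d$ contains $O(n^{\lambda+\eps})$ copies of $G$.
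\end{theorem}

For complete graphs the second statement is contained in \cite[Theorem 2]{FK}.

\section{Cuttings}\label{s:cut}

A sphere or hyperplane \emph{crosses} a set if it meets the set but does not contain it. We use the following cuttings for spheres. The first statement is due to Agarwal and Sharir, and both are presented in \cite[Section 2 and Appendix]{FK}.

\begin{thm}[\cite{AS,FK}]\label{cut}
Let $X$ be $\R^d$ or a sphere in $\R^d$, and let $a\ge1$ be its dimension. Let $r\ge1$ and $\eta>0$. For $j\in[k]$, let $\Sigma_j$ be a family of at most $n_j$ spheres of dimension $d-1$, where $n_j\ge r$. Then $X$ can be divided into $O_{d,k,\eta}(r^{a+\eta})$ cells, each crossed by at most $n_j/r$ members of each $\Sigma_j$.

If only the part of $X$ inside all the closed balls bounded by these spheres is divided, then $O_{d,k,\eta}(r^{\lfloor(a+1)/2\rfloor+\eta})$ cells suffice.
\end{thm}

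Suppose that $P\subseteq X$ has at most $n$ points, where $n\ge r^a$. Splitting the points of each cell into groups of size at most $\lfloor n/r^a\rfloor$ creates at most $2r^a$ extra parts. So $P$ has a partition into $O(r^{a+\eta})$ parts of size at most $n/r^a$, each crossed by at most $n_j/r$ members of each $\Sigma_j$. If $P$ lies in all the balls, the same holds with $\lfloor(a+1)/2\rfloor$ in place of $a$.

We also use Matou\v sek's partition theorem.

\begin{thm}[\cite{M}]\label{part}
Let $P$ be a set of $n$ points in $\R^m$, where $m\ge2$, and let $2\le s<n$ be an integer. Then $P$ can be partitioned into classes of size at least $s$ and less than $2s$, each enclosed in a relatively open simplex, so that every hyperplane crosses $O_m((n/s)^{1-1/m})$ of the simplices.
\end{thm}

\subsection{Overview of the proofs}

As in \cite{AS,FK}, each vertex $i$ of the pattern has its own set $P_i$. We cut these sets repeatedly, until every edge $ij$ is \emph{complete}, meaning that all pairs in $P_i\times P_j$ are at distance $\ell_{ij}$. Cutting a set on an $a$-dimensional sphere into about $r^a$ parts shrinks the set at the other end of each incomplete edge by a factor $r$. A single incomplete edge therefore gives a saving of order only $1/a$.

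The main observation is that in high dimension a single incomplete edge never obstructs a Lenz construction. Planes can be chosen greedily, as vectors are in the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}. A vertex fails to get a plane only if it has about $a/2$ incomplete edges, and together these give a constant saving.

To add up the savings of different vertices, we let the sets have different sizes and prove a weighted bound. Each cut is chosen to work for every maximal Lenz subgraph at once, in the spirit of the local-ratio method \cite{BE}.

For Theorem~\ref{zar} we count tuples of points within one class of a partition, as Elekes and T\'oth \cite{ET} do. This gives many hyperplanes through a common flat. We project along the flat and repeat, and each round is cheaper than the last. The logarithm in the definition of $c_0$ comes from repeated projection, as does the logarithm in Zakharov's bound for Heilbronn's problem \cite{Zk}.

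\section{Proof of the Zarankiewicz-type result}\label{s:zar}

\begin{lemma}\label{orth}
Let $2<c<c_0$, let $D$ be large in terms of $c$, and let $n$ be large in terms of $c,D,u$. Let $p_1,\dots,p_n,q_1,\dots,q_n$ be nonzero vectors in $\R^D$. If the bipartite graph joining $p_i$ to $q_j$ whenever $p_i\perp q_j$ is $K_{u,u}$-free, then it has at most $2n^{2-c/D}$ edges.
\end{lemma}

\begin{proof}
Vectors with different indices count as different vertices. Put $\gamma=c/D$ and $t=\lfloor\sqrt D\rfloor$, and for $m>0$ put
\[\beta(m)=\max\Bigl\{0,\ \gamma-\frac{1-\gamma}{m}\Bigr\}.\]
Suppose there are more than $2n^{2-\gamma}$ edges. Then the set $Q_0$ of those $q_j$ with at least $n^{1-\gamma}$ neighbours has at least $n^{1-\gamma}$ elements.

\begin{claim}
There is $\kappa=\kappa(D,u)>0$ with the following property. Let $Q\subseteq Q_0$ lie in a subspace $V$ of dimension $m\ge1$, and suppose that $M:=\kappa|Q|n^{-\gamma-t\beta(m)}\ge u$. Then $m>t$, and at least $M$ members of $Q$ lie in a subspace of dimension $m-t$.
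\end{claim}

To prove the claim, replace each $p_i$ by its orthogonal projection to $V$. This does not change its neighbours in $Q$. The points $(p_i,i)\in V\times\R$ are distinct, and each $q\in Q$ defines a hyperplane of $V\times\R$ containing exactly those that correspond to its neighbours.

Apply Theorem~\ref{part} with $s=\lceil Bn^{\beta(m)}\rceil$, where $B=B(D,u)\ge u$ is large. Since $(1-\beta(m))\frac m{m+1}\le1-\gamma$, each hyperplane crosses at most $n^{1-\gamma}/(2u)$ simplices.

Every class has at least $u$ points. So if a class contains between $1$ and $u-1$ neighbours of $q$, then the hyperplane of $q$ crosses its simplex. Hence at least $n^{1-\gamma}/2$ neighbours of $q$ lie in classes that contain at least $u$ neighbours of $q$. Averaging over the $n$ points, we find a class $X$ and at least $|Q|n^{-\gamma}/2$ vectors $q\in Q$ whose set $X_q$ of neighbours in $X$ has size at least $u$.

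For each such $q$ choose a $t$-tuple from $X_q$, with repetitions allowed, whose span has the largest possible dimension. There are at most $(2s)^t$ possible tuples. So for small enough $\kappa$, some set $Q'$ of at least $M$ vectors chose the same tuple. All of $Q'$ is orthogonal to this tuple.

If the tuple is linearly dependent, then its span contains $X_q$ for each $q\in Q'$. Then $X_q$ and $Q'$ form a complete bipartite graph containing $K_{u,u}$, which is impossible. So the tuple is independent, and $Q'$ lies in a subspace of dimension $m-t$. The vectors of $Q'$ are nonzero, so $m>t$. This proves the claim.

\smallskip
Apply the claim repeatedly, starting with $Q_0$, for $m=D,D-t,D-2t,\dots$ as long as $m\ge1$. Since $\beta$ is nondecreasing and at most $\gamma$, the number $M$ is $\Omega_{D,u}(n^{1-L})$ at every step, where
\[L=\gamma\Bigl(2+\frac Dt+t\Bigr)+\int_0^D\beta(m)\,dm.\]
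As $D\to\infty$,
\[L\longrightarrow\int_{1/c}^1\Bigl(c-\frac1y\Bigr)dy=c-1-\ln c<1.\]
So for large $D$ and $n$ the condition $M\ge u$ holds at every step. At the last step $m\le t$, which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zar}]
We prove the theorem for sets in $\R^d$ and on $d$-dimensional spheres simultaneously. Both lie in $\R^{d+1}$. Two points $p,q$ are at distance $1$ exactly when $(p,\|p\|^2,1)$ and $(-2q,1,\|q\|^2-1)$ are orthogonal. Lemma~\ref{orth}, with $D=d+3$ and a constant between $c$ and $c_0$, gives the edge bound for $d\ge d_0$, where we take $d_0>c$.

Put $C=d_0+1$ and $f(d)=d/(c+1)+C$. We show by induction on $d$ that there are $O(n^{f(d)})$ cliques. For $d<d_0$ this holds because a clique has at most $d+2$ vertices.

Let $d\ge d_0$. The edge bound holds for every subset of the points. So they can be ordered in such a way that each has $O(n^{1-c/d})$ later neighbours. These neighbours lie on a sphere of dimension $d-1$. Counting cliques by their first vertex gives the exponent
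\[1+\Bigl(1-\frac cd\Bigr)f(d-1)=f(d)+\frac cd\Bigl(\frac1{c+1}-C\Bigr)\le f(d).\qedhere\]
\end{proof}

\section{Distance patterns}\label{s:rec}

Fix $d\ge4$ and a pattern with graph $G=([k],E)$. All constants below are independent of the lengths. In the upper bounds we also count tuples with repeated points.

\subsection{Notation}

A \emph{state} $\sigma=(F,V_1,\dots,V_k)$ consists of a set $F\subseteq E$ and linear subspaces $V_i\subseteq\R^d$ with $V_i\perp V_j$ for all $ij\in F$. A vertex is \emph{free} if it lies on no edge of $F$, and we require $V_i=\R^d$ for free $i$. A state $(F',V'_1,\dots,V'_k)$ \emph{refines} $\sigma$ if $F'\supseteq F$ and $V'_i\subseteq V_i$ for all $i$. Let $\sigma_0$ be the state with $F=\emptyset$.

A tuple $(P_1,\dots,P_k)$ of nonempty finite subsets of $\R^d$ \emph{fits} $\sigma$ if $P_i-P_i\subseteq V_i$ for all $i$ and every edge of $F$ is complete. Every tuple fits $\sigma_0$.

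Given a state, let $H=([k],E\setminus F)$. Neighbours, the neighbourhoods $N(i)$ and the degrees $\deg(i)$ always refer to $H$. A vertex is \emph{active} if $\deg(i)\ge1$. Put
\[m_i=\dim V_i,\qquad b_i=\lfloor m_i/2\rfloor,\qquad
a_i=\begin{cases}d&\text{if $i$ is free,}\\ m_i-1&\text{otherwise.}\end{cases}\]
Thus
\begin{equation}\label{ab}
a_i\le2b_i,\quad\text{except that $a_i=2b_i+1$ and $b_i\ge2$ if $i$ is free and $d$ is odd.}
\end{equation}
If $i$ is not free, then $P_i$ lies in the intersection of a sphere with an $m_i$-dimensional flat. So $|P_i|\le2$ if $m_i\le1$, and otherwise $P_i$ lies on a sphere of dimension $a_i\ge1$. A state is \emph{reduced} if $H$ has an edge and $m_i\ge2$ for every active $i$.

\begin{lemma}\label{refine}
Suppose that $(P_1,\dots,P_k)$ fits $\sigma$ and that an edge $ij$ of $H$ is complete. Then the tuple fits a refinement of $\sigma$ with edge set $F\cup\{ij\}$.
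\end{lemma}

\begin{proof}
Replace $V_i$ and $V_j$ by the spans of $P_i-P_i$ and $P_j-P_j$. These are orthogonal, because for $p,p'\in P_i$ and $q,q'\in P_j$,
\[2\langle p-p',q-q'\rangle=\|p-q'\|^2+\|p'-q\|^2-\|p-q\|^2-\|p'-q'\|^2=0.\qedhere\]
\end{proof}

A set $S\subseteq[k]$ is \emph{admissible} for $\sigma$ if there are planes $U_i\subseteq V_i$, for $i\in S$, that are orthogonal along the edges of $G[S]$. For edges of $F$ this is automatic. Subsets of admissible sets are admissible, and a set that is admissible for a refinement of $\sigma$ is admissible for $\sigma$. Every admissible set has at most $k-\tau_d(G)$ elements.

\begin{lemma}\label{greedy}
If $S$ is admissible, $i\notin S$ and $|N(i)\cap S|<b_i$, then $S\cup\{i\}$ is admissible.
\end{lemma}

\begin{proof}
The vectors of $V_i$ that are orthogonal to all $U_j$ with $j\in N(i)\cap S$ form a subspace of dimension at least $m_i-2(b_i-1)\ge2$.
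\end{proof}

\subsection{The recurrence}

The next proposition is a weighted form of the recurrence of Agarwal and Sharir \cite{AS}.

\begin{proposition}\label{rec}
Suppose that each state $\sigma$ is assigned a finite nonempty set $W(\sigma)\subset[0,\infty)^k$, and that the following hold.
\begin{enumerate}
\item[(W1)] If $\sigma'$ refines $\sigma$, then each member of $W(\sigma')$ is coordinatewise at most some member of $W(\sigma)$.
\item[(W2)] If $F=E$, then some $w\in W(\sigma)$ has $w_i\ge1$ whenever $m_i\ge2$.
\item[(W3)] If $\sigma$ is reduced, then there is a nonzero $x\in[0,\infty)^k$, supported on the active vertices, such that
\begin{equation}\label{lp}
\sum_{ij\in E\setminus F}(x_iw_j+x_jw_i)\ \ge\ \sum_ia_ix_i(1-w_i)\qquad\text{for all }w\in W(\sigma).
\end{equation}
\end{enumerate}
Then $\mathrm C_G(d,n)=O_{d,k,\eps}(n^{\theta+\eps})$ for all $\eps>0$, where $\theta=\max_{w\in W(\sigma_0)}\sum_iw_i$.
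\end{proposition}

\begin{proof}
For a real vector $\mathbf n\in[1,\infty)^k$, let $\psi_\sigma(\mathbf n)$ be the largest number of copies in $P_1\times\dots\times P_k$, over all tuples that fit $\sigma$ and have $|P_i|\le n_i$. Put
\[\Phi_\sigma(\mathbf n)=\max_{w\in W(\sigma)}\prod_in_i^{w_i+\eps}.\]
By (W1), $\Phi_{\sigma'}\le\Phi_\sigma$ whenever $\sigma'$ refines $\sigma$. We prove by induction on $h=|E\setminus F|$ that $\psi_\sigma\le C_h\Phi_\sigma$, where $C_h$ depends only on $h,d,k,\eps$. Taking $\sigma=\sigma_0$ and renaming $\eps$ then gives the proposition. For $h=0$ we may take $C_0=2^k$ by (W2).

Let $h\ge1$. Suppose first that $|P_i|\le M$ for some active $i$, and let $j\in N(i)$. For each $p\in P_i$, replace $P_i$ by $\{p\}$ and keep only the points of $P_j$ at distance $\ell_{ij}$ from $p$. By Lemma~\ref{refine} and induction, the total number of copies is at most
\begin{equation}\label{small}
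MC_{h-1}\Phi_\sigma(\mathbf n).
\end{equation}
With $M=2$ this handles the states that are not reduced.

Now let $\sigma$ be reduced. Take $x$ from (W3), scaled so that $\sum_ix_i=1$, and put
\[A=\sum_ia_ix_i,\qquad c_i=a_ix_i+\sum_{j\in N(i)}x_j.\]
Then $A\le d$, $c_i\le d$ and $\sum_ic_i\ge1$, and $c_i=0$ for inactive $i$. Inequality \eqref{lp} says that $\sum_iw_ic_i\ge A$ for all $w\in W(\sigma)$.

Let $r$ be a large constant. By \eqref{small} we may assume that $n_i>r^d$ for every active $i$. Then the numbers $n'_i=n_ir^{-c_i}$ are at least $1$, and
\begin{equation}\label{drop}
\Phi_\sigma(\mathbf n')\le r^{-A-\eps}\Phi_\sigma(\mathbf n).
\end{equation}

We perform one round for each active vertex $i$. In this round, each current tuple of sets is treated as follows. For $j\in N(i)$, let $\Sigma_j$ consist of the spheres of radius $\ell_{ij}$ centred at the points of $P_j$. Partition $P_i$ using Theorem~\ref{cut} and the remark after it, with parameter $r^{x_i}$ and $\eta=\eps/2$. There are at most $Br^{(a_i+\eps/2)x_i}$ parts, where $B=B(d,k,\eps)\ge1$. For a part $Q$, the copies with $p_i\in Q$ are of two kinds.
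\begin{itemize}
\item For some $j\in N(i)$, the sphere about $p_j$ contains $Q$. Fix $j$, replace $P_i$ by $Q$, and keep only the points of $P_j$ whose spheres contain $Q$. The edge $ij$ becomes complete. So there are at most $C_{h-1}\Phi_\sigma(\mathbf n)$ such copies for each $Q$ and $j$.
\item For all $j\in N(i)$, the sphere about $p_j$ crosses $Q$. Replace $P_i$ by $Q$, keep in each such $P_j$ only the points whose spheres cross $Q$, and pass the new tuple to the next round. The bound on $|P_i|$ is divided by $r^{a_ix_i}$, and the bound on each such $|P_j|$ by $r^{x_i}$.
\end{itemize}
Tuples containing an empty set are discarded. The size bounds never fall below $n'_i\ge1$, so Theorem~\ref{cut} applies in every round.

After all rounds, at most $B^kr^{A+\eps/2}$ tuples remain. Each fits $\sigma$ and has size bounds $\mathbf n'$. Hence
\[\psi_\sigma(\mathbf n)\le B^kr^{A+\eps/2}\psi_\sigma(\mathbf n')+C'\Phi_\sigma(\mathbf n),\]
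where $C'=k^2B^kr^{d+\eps}C_{h-1}$. Choose $r$ so that $B^kr^{-\eps/2}\le1/2$. Then \eqref{drop} gives
\[\frac{\psi_\sigma(\mathbf n)}{\Phi_\sigma(\mathbf n)}\le\frac12\cdot\frac{\psi_\sigma(\mathbf n')}{\Phi_\sigma(\mathbf n')}+C'.\]
After finitely many iterations some active vertex has size bound at most $r^d$, and \eqref{small} applies. So $C_h=2C'+r^dC_{h-1}$ works.
\end{proof}

\section{The linear inequalities and the proof of Theorem~\ref{main}}\label{s:main}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
For $S\subseteq[k]$, let $w^S$ equal $1$ on $S$ and $1/3$ elsewhere. Let $W(\sigma)$ consist of the vectors $w^S$ for the inclusion-maximal admissible sets $S$. Condition (W1) is clear. Condition (W2) holds because $\{i:m_i\ge2\}$ is admissible when $F=E$. Also $\theta=k-2\tau/3$. It remains to check (W3).

Let $\sigma$ be reduced, let $S$ be a maximal admissible set, and let $R$ be the set of active vertices outside $S$. Define the \emph{value} of an edge $ij$ of $H$ to be
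\[\begin{cases}3x_i+3x_j&\text{if }i,j\in S,\\ 3x_i+x_j&\text{if }i\in R,\ j\in S,\\ x_i+x_j&\text{if }i,j\in R.\end{cases}\]
Multiplied by $3$, inequality \eqref{lp} says that the total value is at least $\sum_{i\in R}2a_ix_i$. We must choose $x$ independently of $S$.

\smallskip
\textbf{Case 1: $d$ is even.} Put $x_i=1$ for all active $i$. By Lemma~\ref{greedy} and the maximality of $S$, each $i\in R$ has at least $b_i$ neighbours in $S$. These edges have total value at least $4b_i$, which is at least $2a_i$ by \eqref{ab}.

\smallskip
\textbf{Case 2: $d=2b+1$ with $b\ge2$.} Call an active vertex \emph{light} if it is free and has degree at most $b+1$. Put $x_i=1/2$ for light vertices and $x_i=1$ for the other active vertices. Call $j\in S$ \emph{loose} if it is light and has at most $b-2$ neighbours in $S$.

Each $i\in R$ has at least $b_i$ neighbours in $S$ that are not loose. Indeed, suppose it has fewer. Remove the loose vertices from $S$ and add $i$ by Lemma~\ref{greedy}. Each loose vertex $j$ has at most $b-1<b_j$ neighbours in $S\cup\{i\}$. So the same lemma lets us put the loose vertices back one at a time, contradicting maximality.

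We now distribute the values. An edge between $R$ and $S$ gives its whole value to its end in $R$. An edge inside $R$ gives $x_i$ to each end $i$, and an edge inside $S$ gives $3x_j$ to each end $j$.

A light vertex $j\in S$ that is not loose has at least $b-1\ge1$ neighbours in $S$. So it has received at least $3/2$, and it has at most two neighbours in $R$. Let it pass $1/2$ to each of them.

A vertex $i\in R$ has now received at least $3x_i+1$ for each neighbour in $S$ that is not loose, and at least $x_i$ for every other neighbour. In total it has at least
\[b_i(3x_i+1)+(\deg(i)-b_i)x_i.\]
There are three possibilities.
\begin{itemize}
\item If $i$ is not free, this is at least $4b_i\ge2a_ix_i$.
\item If $i$ is free but not light, this is at least $4b+2=2a_ix_i$.
\item If $i$ is light, this is at least $5b/2\ge2b+1=2a_ix_i$, because $b\ge2$.
\end{itemize}
So (W3) holds, and Proposition~\ref{rec} completes the proof.
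\end{proof}

\begin{proof}[Proof of Theorem~\ref{further}]
Let $W(\sigma)$ consist of the vectors $\alpha\mathbf 1_S$ for the maximal admissible sets $S$. Conditions (W1) and (W2) hold as before. For (W3), choose any active $i$ and let $x=\mathbf 1_{\{i\}}$. If $i\in S$, the right side of \eqref{lp} is at most $0$. Otherwise the left side is at least $\alpha b_i\ge a_i$, by Lemma~\ref{greedy} and \eqref{ab}. This proves the first statement.

For the second, all lengths equal the diameter of a set containing every $P_i$. So the second part of Theorem~\ref{cut} applies in every round. For even $d$ we have $\lfloor(a_i+1)/2\rfloor=b_i$ for all $i$. Hence the proof of Proposition~\ref{rec} works for such tuples with $b_i$ in place of $a_i$, and the argument above works with $\alpha=1$.
\end{proof}

\section{Proof of the upper bounds in Theorem~\ref{tri}}\label{s:tri}

The upper bound in (i) is trivial, and the one in (ii) follows from Theorem~\ref{main}. So assume that $G$ is neither Lenz nor almost Lenz.

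If some $m_i\le1$, let $W(\sigma)$ consist of the indicator vector of $\{i:m_i\ge2\}$. Otherwise let it consist of the $k$ vectors $\mathbf 1_{[k]\setminus\{l\}}$. Then (W1) holds and $\theta=k-1$. If $F=E$, then some $m_i\le1$ because $G$ is not Lenz, so (W2) holds.

We check (W3). If some $m_i\le1$, then the right side of \eqref{lp} vanishes for every $x$ supported on active vertices. So assume that $m_i\ge2$ for all $i$. We need a nonzero $x$ such that
\begin{equation}\label{one}
\sum_ix_i\deg(i)\ \ge\ a_lx_l+\sum_{j\in N(l)}x_j\qquad\text{for every }l.
\end{equation}
This is automatic for $l$ outside the support of $x$.

Starting from $[k]$, repeatedly delete a vertex $i$ that has fewer than $b_i$ neighbours among the remaining vertices. Let $K$ be the set that is left. Applying Lemma~\ref{greedy} in the reverse order of deletion shows that $[k]\setminus K$ is admissible. Since $G$ is not Lenz, $K$ is nonempty.

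Each $i\in K$ has at least $b_i\ge1$ neighbours in $K$, so $|K|\ge2$. By \eqref{ab}, each $i\in K$ satisfies $a_i/\deg(i)\le5/2$, and $a_i/\deg(i)\le2$ if $b_i=1$.

For $A\subseteq K$, consider the vector with $x_i=1/\deg(i)$ on $A$ and $x_i=0$ elsewhere. The left side of \eqref{one} is then $|A|$. So \eqref{one} holds if $A$ is any of the following:
\begin{enumerate}
\item[(a)] two nonadjacent vertices $i,j$ with $b_i=b_j=1$;
\item[(b)] a vertex $v$ with $b_v=1$, together with two vertices of degree at least $2$ that are not adjacent to $v$;
\item[(c)] four vertices of degree at least $2$.
\end{enumerate}
Indeed, for $l\in A$ the right side is at most $2$, $\frac52+\frac12$ and $\frac52+\frac32$, respectively.

Suppose that $|K|\ge4$. If no vertex of $K$ has degree $1$, use (c). Otherwise take $v\in K$ of degree $1$ and two other vertices of $K$ not adjacent to it. If one of these has degree $1$, use (a), and if not, use (b). If $|K|=3$ and two of its vertices are nonadjacent, then each of the two has only one neighbour in $K$, and (a) applies.

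So we may assume that $K$ is an edge or a triangle. For $l\in K$ we have $a_l\le2$ in the first case and $a_l\le5$ in the second. Take $x=\mathbf 1_K$. For $l\in K$, the right side of \eqref{one} is at most $3$ or $7$, respectively. The left side is $2$ or $6$, plus the number of edges of $H$ leaving $K$. We are therefore done unless $K$ is a component of $H$. We are also done if $a_i\le\deg(i)$ for some $i\in K$, by taking $x=\mathbf 1_{\{i\}}$.

It remains to treat a component $K$ with $a_i\ge|K|$ for all $i\in K$. Choose planes witnessing that $[k]\setminus K$ is admissible. All edges of $G$ between $K$ and its complement belong to $F$. So orthogonality along these edges holds for any choice of $U_i\subseteq V_i$, $i\in K$.

If $K=\{i,j\}$, then $m_i=m_j=3$. Taking $U_i=V_i$ and $U_j=V_j$ shows that $G$ is almost Lenz, a contradiction.

If $K=\{i,j,l\}$, then $x=\mathbf 1_K$ works unless one of the vertices, say $l$, has $a_l=5$. In that case $l$ is free and $d=5$, by \eqref{ab}. Since $m_i,m_j\ge4$, there is a $3$-dimensional subspace $U\subseteq V_i\cap V_j$. Taking $U_i=U_j=U$ and $U_l=U^\perp$ again shows that $G$ is almost Lenz, a contradiction.

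So (W3) holds, and Proposition~\ref{rec} gives (iii).\qed

\section{Constructions}\label{s:con}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{tri}]
Put $N=\lfloor n/k\rfloor$. All points will have norm $1/\sqrt2$, so two of them are at distance $1$ exactly when they are orthogonal. For (i), choose $N$ such points in each plane $U_i$, all distinct.

For (ii), let $ij$ be the exceptional edge. No nonzero $v\in U_i$ is orthogonal to $U_j$. Otherwise we could replace $U_i$ by a plane $\spn(v,v')\subset U_i$, and $U_j$ by a plane in $U_j$ orthogonal to $v'$, and $G$ would be Lenz. So the inner product identifies $U_j$ with the dual of $U_i$.

We now follow Erd\H os, Hickerson and Pach \cite{EHP}. Take $N$ points and $N$ lines in the real projective plane with $\Omega(N^{4/3})$ incidences. Represent the points by vectors in $U_i$ and the lines by vectors in $U_j$, so that incident pairs are orthogonal. Add $N$ new points in each of the other $k-2$ planes. This gives $\Omega(N^{4/3}N^{k-2})$ copies.
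\end{proof}

\begin{proof}[Proof of the sharpness of Theorem~\ref{main}]
It suffices to find, for each $d\ge5$, a graph that is almost Lenz but not Lenz. Such a graph has $\tau_d=1$. The disjoint union of $\tau$ copies of it then has $\tau_d=\tau$, and disjoint translates of the construction above give the required number of copies.

Adding a vertex adjacent to all others turns an example for $\R^d$ into an example for $\R^{d+2}$. A single edge is an example for $\R^3$, which settles odd $d$.

For $\R^6$, take a triangle $y_1y_2y_3$, an edge $vv'$, and three further vertices $z_1,z_2,z_3$, where $z_t$ is adjacent to $y_t$, $v$ and $v'$. This graph is almost Lenz, as shown by
\[U_{y_t}=\spn(e_t,e_{t+3}),\qquad U_{z_t}=\spn\{e_s:s\le3,\ s\ne t\},\qquad U_v=U_{v'}=\spn(e_4,e_5,e_6).\]
Suppose it had a representation by planes. Then each $U_{z_t}$ would equal $(U_v+U_{v'})^\perp$. The three mutually orthogonal planes $U_{y_t}$ would all lie in the $4$-dimensional space $U_v+U_{v'}$, which is impossible.
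\end{proof}

In $\R^4$, the exceptional edge of an almost Lenz graph is a component of the graph, so the graph is Lenz. Case (ii) of Theorem~\ref{tri} therefore occurs exactly when $d\ge5$.

\begin{thebibliography}{99}
\bibitem{AS} P.~K. Agarwal and M. Sharir, \emph{The number of congruent simplices in a point set}, Discrete Comput. Geom. 28 (2002), 123--150.
\bibitem{ApS} R. Apfelbaum and M. Sharir, \emph{Large complete bipartite subgraphs in incidence graphs of points and hyperplanes}, SIAM J. Discrete Math. 21 (2007), 707--725.
\bibitem{BE} R. Bar-Yehuda and S. Even, \emph{A local-ratio theorem for approximating the weighted vertex cover problem}, Ann. Discrete Math. 25 (1985).
\bibitem{BK} P. Brass and C. Knauer, \emph{On counting point-hyperplane incidences}, Comput. Geom. 25 (2003), 13--20.
\bibitem{CDL} F.~C. Clemen, A. Dumitrescu and D. Liu, \emph{The number of regular simplices in higher dimensions}, arXiv:2507.19841.
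\bibitem{CL} F.~C. Clemen and D. Liu, \emph{On the number of regular simplices in odd dimensions}, arXiv:2609.26801.
\bibitem{ET} G. Elekes and C.~D. T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proc. 21st Symposium on Computational Geometry (2005), 16--21.
\bibitem{E} P. Erd\H os, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly 53 (1946), 248--250.
\bibitem{EHP} P. Erd\H os, D. Hickerson and J. Pach, \emph{A problem of Leo Moser about repeated distances on the sphere}, Amer. Math. Monthly 96 (1989), 569--575.
\bibitem{EP} P. Erd\H os and G. Purdy, \emph{Some extremal problems in geometry IV}, Proc. 7th Southeastern Conf. Combin. Graph Theory Comput. (1976), 307--322.
\bibitem{ES} P. Erd\H os and M. Simonovits, \emph{On the chromatic number of geometric graphs}, Ars Combin. 9 (1980), 229--246.
\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. 19 (2017), 1785--1810.
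\bibitem{FK2} N. Frankl and A. Kupavskii, \emph{Almost sharp bounds on the number of discrete chains in the plane}, arXiv:1912.00224.
\bibitem{FK} N. Frankl and A. Kupavskii, \emph{On the Erd\H os--Purdy problem and the Zarankiewitz problem for semialgebraic graphs}, arXiv:2112.10245.
\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. 114/115 (1989), 439--454.
\bibitem{M} J. Matou\v sek, \emph{Efficient partition trees}, Discrete Comput. Geom. 8 (1992), 315--334.
\bibitem{O1} OpenAI, \emph{Planar point sets with many unit distances}, manuscript (2026).
\bibitem{O2} OpenAI, \emph{A power saving for planar unit distances}, preprint (2026).
\bibitem{PSS} E.~A. Palsson, S. Senger and A. Sheffer, \emph{On the number of discrete chains}, arXiv:1902.08259.
\bibitem{Sa} W. Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579.
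\bibitem{So} J. Solymosi, \emph{Rich unit circles and planar unit distances}, arXiv:2612.46499.
\bibitem{ST} B. Sudakov and I. Tomon, \emph{Evasive sets, covering by subspaces, and point-hyperplane incidences}, Discrete Comput. Geom. 72 (2024).
\bibitem{Za} J. Zahl, \emph{Breaking the 3/2 barrier for unit distances in three dimensions}, Int. Math. Res. Not. (2019), 6235--6284.
\bibitem{Zk} D. Zakharov, \emph{Upper bounds for Heilbronn's triangle problem in higher dimensions}, Bull. Lond. Math. Soc. 56 (2024).
\end{thebibliography}
\end{document}
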